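# A Cole–Hopf proof of the zero-dispersion limit for the periodic Benjamin–Ono equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gassot proved that, for single-well data, the weak zero-dispersion limit of the Benjamin–Ono equation on the torus is the alternating sum of the branches of the multivalued solution of Burgers' equation. We give a short proof directly from the equation. The logarithm of a Jost function satisfies an equation that is linear up to $O(\varepsilon)$. Integrating it in time gives the Laplace transform of each Fourier coefficient of the solution. We use no Birkhoff coordinates, no explicit solution formula and no combinatorics. One further argument extends the result to all real $L^2$ data, a case left open by Mæhlen.

## 1. Introduction

Consider real solutions of

$$\partial_t u=\partial_x\big(\varepsilon|\partial_x|u-u^2\big),\qquad x\in\mathbb T=\mathbb R/2\pi\mathbb Z,\quad \varepsilon>0. \tag{1}$$

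We write $\langle f,g\rangle=\frac1{2\pi}\int_{\mathbb T}f\bar g\,dx$, $\|f\|^2=\langle f,f\rangle$ and $\hat f(k)=\langle f,e^{ikx}\rangle$.

The only result about (1) that we quote is well-posedness, which is needed to define the solutions. It is usually stated for $\varepsilon=1$, and the general case follows by the scaling $u\mapsto\varepsilon u(\varepsilon t,x)$.

**(W)** *Fix $\varepsilon>0$. Every real $C^\infty$ datum has a unique global $C^\infty$ solution, whose mean and $L^2$ norm are conserved* [1]. *For every $T>0$, the solution map extends continuously to a map $L^2(\mathbb T;\mathbb R)\to C([-T,T];L^2)$* [13].

For $u_0\in C^1$, the branches of the multivalued Burgers solution at $(t,x)$ are the roots $\eta_0<\dots<\eta_{2N}$ of $\eta=u_0(x-2t\eta)$. For each $t$ and almost every $x$, their number is finite and odd (see §2.5). Set

$$u^B_{alt}(t,x)=\sum_{n=0}^{2N}(-1)^n\eta_n .$$

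For any real $u_0\in L^2$, set

$$U(t,x)=\int_{\mathbb R}\big(\mathbf 1_{\eta<u_0(x-2t\eta)}-\mathbf 1_{\eta<0}\big)\,d\eta .$$

This is Brenier's transport-collapse of $u_0$ [3]. By Fubini's theorem, $U(t)\in L^1(\mathbb T)$ and

$$\widehat U(t,k)=\frac1{2\pi}\int_{\mathbb T}e^{-ikx}\int_0^{u_0(x)}e^{-2ikt\eta}\,d\eta\,dx. \tag{2}$$

**Theorem.** *Let $u_0^\varepsilon\to u_0$ in $L^2(\mathbb T;\mathbb R)$ as $\varepsilon\to0$, and let $u^\varepsilon$ solve (1) with datum $u_0^\varepsilon$.*

*(a) We have $U(t)\in L^2$ for all $t$. For every $T>0$ and $\varphi\in L^2$,*

$$\lim_{\varepsilon\to0}\ \sup_{|t|\le T}\big|\langle u^\varepsilon(t)-U(t),\varphi\rangle\big|=0 .$$

*(b) If $u_0\in C^1$, then $U(t)=u^B_{alt}(t)$ almost everywhere, for every $t$.*

### Previous results

Miller and Xu [12] discovered the alternating sum for the equation on the line. Gérard [9] and Chen [4] extended their result to large classes of locally bounded data.

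On the torus, Gassot [6, Theorem 1.2] treated single-well data. These are $C^3$ functions of mean zero with one maximum, one minimum and two simple inflection points. She proved that $u^\varepsilon\rightharpoonup u^B_{alt}$ in $L^2$, uniformly on bounded time intervals, for *some* family $u_0^\varepsilon\to u_0$. She also proved that $u_0^\varepsilon=u_0$ is allowed when $u_0=-\beta\cos x$. Her proof uses Birkhoff coordinates and eigenvalue asymptotics. In [7] she allowed $u_0^\varepsilon=u_0$ for all even single-well data. Each of these statements follows from the Theorem with $u_0^\varepsilon=u_0\in C^3$.

The strongest previous result, and the simplest previous proof known to me, are due to Mæhlen [11]. He proves the Theorem for bounded $u_0$, and notes that his proof also covers locally semibounded $u_0\in L^2$. The proof has three stages.

1. It quotes Gérard's explicit formula [8], which is derived from the Lax pair by conjugating the shift operator with a unitary propagator.
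2. It passes to the limit in that formula by strong resolvent convergence. The result involves the unitary group of the Toeplitz operator $T_{u_0}$.
3. It identifies that limit with $U$ by expanding both in series and rearranging them with a combinatorial lemma of Raney type.

Mæhlen leaves general $L^2$ data open. He points out that they require a different proof, because $T_{u_0}$ need not be essentially self-adjoint.

### What is new

**A simpler proof.** Section 2 proves the Theorem for $u_0\in C^1$, and hence Gassot's theorem in full, without any of the three stages above. It uses one commutator computation, the resolvent bound for a self-adjoint operator, and uniqueness of the Laplace transform. The new step is Lemma 2.

**All $L^2$ data.** Section 3 removes the regularity assumption from the one lemma that uses it. To my knowledge, part (a) is new in this generality.

Several ingredients are classical, and are reproved here. Identity (6) is a form of the Lax pair of Nakamura [15] and Bock–Kruskal [2], who used related changes of unknown to generate conservation laws. The function $m$ is a periodic version of a Jost function of Fokas–Ablowitz [5], and $m-1$ is essentially the gauge of Killip–Laurens–Vișan [10]. Lemma 3 uses Wiener–Hopf factorization; compare Moll's use of Szegő's theorem for the conserved quantities [14]. Part (b) is known [3, 11].

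The motivation for the proof is that, for a smooth solution of Burgers' equation and $z\notin\mathbb R$, the function $\ell=\log(u+z)$ satisfies the *linear* relation $\ell_t=2z\ell_x-2u_x$. Equation (7) below is an exact version of this relation for (1), valid for all time.

## 2. The proof

Let $f_+$ and $f_-$ be the parts of $f$ with frequencies $k\ge1$ and $k\le-1$. Let $L^2_+=\{f\in L^2:f=f_+\}$, and let $H^s_+=H^s\cap L^2_+$, where $H^s$ is the Sobolev space. Primes denote $\partial_x$, and $\log$ is the principal branch.

By (W), we can replace $u_0^\varepsilon$ by a smooth real datum while changing $u^\varepsilon(t)$ by at most $\varepsilon$ in $L^2$ for $|t|\le1/\varepsilon$. We therefore assume from now on that $u=u^\varepsilon$ is smooth. For small $\varepsilon$ we have $\|u^\varepsilon(t)\|\le M$, with $M$ independent of $t$ and $\varepsilon$.

### 2.1. A linear equation

For $z\in\mathbb C\setminus\mathbb R$, put

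$$A=A_z=i\varepsilon\partial_x+u+z .$$

The operator $Lf=i\varepsilon f'+(uf)_+$ is self-adjoint on $L^2_+$ with domain $H^1_+$, since it is a bounded symmetric perturbation of $i\varepsilon\partial_x$. Hence $L+z$ is invertible, and

$$|\operatorname{Im}z|\,\|f\|\le\|(L+z)f\|=\|(Af)_+\|\qquad(f\in H^1_+). \tag{3}$$

Define $m=m^\varepsilon_z(t)=1-(L+z)^{-1}u_+$. Then

$$m\in1+L^2_+,\qquad (Am)_+=0,\qquad \|m-1\|\le\frac{\|u\|}{|\operatorname{Im}z|}. \tag{4}$$

The function $m$ is smooth in $(t,x)$. Indeed, by induction on the integer $s\ge0$, the map $L+z:H^{s+1}_+\to H^s_+$ is an isomorphism, and it depends smoothly on $t$.

**Lemma 1.** *We have*

$$\partial_tm=i\varepsilon m''+2zm'+2u_+'\,m. \tag{5}$$

*Proof.* Let $P=\partial_t-i\varepsilon\partial_x^2-2z\partial_x$. Equation (1) reads $u_t+2uu'=-i\varepsilon(u_+''-u_-'')$. Therefore

$$\begin{aligned}
[P,A]=[P,u]&=u_t-i\varepsilon u''-2u'(i\varepsilon\partial_x+z)\\
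&=u_t+2uu'-i\varepsilon u''-2u'A\\
&=-2i\varepsilon u_+''-2u'A .
\end{aligned}$$

Since $i\varepsilon u_+''=[A,u_+']$ and $u'=u_+'+u_-'$, this is the operator identity

$$A\,(P-2u_+')=(P+2u_-')\,A. \tag{6}$$

Let $f=(P-2u_+')m$, which lies in $H^1_+$ at each time. By (4), $Am$ has no positive frequencies, so neither does $Af=(P+2u_-')Am$. By (3), $f=0$. ∎

### 2.2. Taking the logarithm

Identify a function $f$ without negative frequencies with the power series $\sum_{k\ge0}\hat f(k)\zeta^k$. Products of $H^1$ functions correspond to products of series, and $\partial_x$ corresponds to $i\zeta\partial_\zeta$.

For $f\in1+L^2_+$, define $G_k(f)$ by the identity of formal power series

$$\log f=\sum_{j\ge1}\frac{(-1)^{j-1}}{j}(f-1)^j=\sum_{k\ge1}G_k(f)\,\zeta^k .$$

This definition does not require $f$ to be free of zeros. Each $G_k(f)$ is a fixed polynomial in $\hat f(1),\dots,\hat f(k)$, and $G_k(1)=0$. In particular, $G_k$ is weakly continuous and is bounded on bounded subsets of $1+L^2_+$.

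**Lemma 2.** *For $k\ge1$ and $\operatorname{Im}z<0$,*

$$2ik\int_0^\infty e^{-2ikzt}\,\widehat{u^\varepsilon}(t,k)\,dt=-G_k\big(m_z^\varepsilon(0)\big)+O(\varepsilon),$$

*where the implied constant depends only on $k$, $z$ and $M$.*

*Proof.* Let $g=\log m=\sum_k g_k(t)\zeta^k$, so that $g_k=G_k(m)$. Substitute $m=e^g$ in (5) and divide by $m$, as formal power series. This gives

$$\partial_tg=2zg'+2u_+'+i\varepsilon\big(g''+(g')^2\big). \tag{7}$$

The coefficient of $\zeta^k$ in (7) is

$$\dot g_k-2ikz\,g_k=2ik\,\hat u(t,k)-i\varepsilon\Big(k^2g_k+\sum_{j=1}^{k-1}j(k-j)\,g_jg_{k-j}\Big).$$

By (4), the coefficients $g_1,\dots,g_k$ are bounded uniformly in $t$ and $\varepsilon$. The last term is therefore $O(\varepsilon)$, uniformly in $t$. Multiply by the exponentially decaying factor $e^{-2ikzt}$ and integrate over $t\ge0$. The left side integrates to $-g_k(0)$. ∎

### 2.3. The limit at time zero

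Put $\ell_z=\log(u_0+z)$.

**Lemma 3.** *For $k\ge1$ and $z\notin\mathbb R$, we have $G_k\big(m^\varepsilon_z(0)\big)\to-\widehat{\ell_z}(k)$ as $\varepsilon\to0$.*

*Proof for $u_0\in C^1$.* We have $\ell_z\in H^1$, and $H^1\subset L^\infty$ is a Banach algebra. So $\mu=e^{-(\ell_z)_+}$ belongs to $1+H^1_+$, and $(u_0+z)\mu=e^{\ell_z-(\ell_z)_+}$ has no positive frequencies. Applying (3) at $t=0$ to $m-\mu$ gives

$$|\operatorname{Im}z|\,\|m^\varepsilon_z(0)-\mu\|\le\|(A\mu)_+\|\le\varepsilon\|\mu'\|+\|\mu\|_{L^\infty}\|u_0^\varepsilon-u_0\|\longrightarrow0 .$$

Hence $G_k(m^\varepsilon_z(0))\to G_k(\mu)=-\widehat{\ell_z}(k)$. ∎

The case of general $u_0\in L^2$ is proved in Section 3. It is not needed for Gassot's theorem.

### 2.4. Proof of (a)

Fix $k\ge1$. By (2), $\widehat U(\cdot,k)$ is bounded and continuous. For $\operatorname{Im}z<0$, Fubini's theorem gives

$$2ik\int_0^\infty e^{-2ikzt}\,\widehat U(t,k)\,dt=\frac1{2\pi}\int_{\mathbb T}e^{-ikx}\int_0^{u_0(x)}\frac{d\eta}{\eta+z}\,dx=\widehat{\ell_z}(k).$$

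Take $z=-is/(2k)$ with $s>0$. Lemmas 2 and 3 then show that

$$\int_0^\infty e^{-st}\,\widehat{u^\varepsilon}(t,k)\,dt\longrightarrow\int_0^\infty e^{-st}\,\widehat U(t,k)\,dt. \tag{8}$$

We have $|\widehat{u^\varepsilon}(t,k)|\le M$, and (1) gives $|\partial_t\widehat{u^\varepsilon}(t,k)|\le\varepsilon k^2M+kM^2$. By the Arzelà–Ascoli theorem, every sequence $\varepsilon\to0$ has a subsequence along which $\widehat{u^\varepsilon}(\cdot,k)$ converges locally uniformly on $[0,\infty)$.

The limit is bounded and continuous. By (8) and dominated convergence, it has the same Laplace transform as $\widehat U(\cdot,k)$, so it equals $\widehat U(\cdot,k)$. Hence

$$\widehat{u^\varepsilon}(t,k)\to\widehat U(t,k)\quad\text{locally uniformly in }t\ge0 .$$

The same holds for $k\le-1$ by complex conjugation, and for $k=0$ by conservation of the mean. It holds for $t\le0$ by the symmetry $(t,x)\mapsto(-t,-x)$, which preserves both (1) and the definition of $U$.

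Parseval's identity and Fatou's lemma now give $\|U(t)\|\le M$. We have proved (a) for trigonometric polynomials $\varphi$. The general case follows by density, since $\|u^\varepsilon(t)-U(t)\|\le2M$. ∎

### 2.5. Proof of (b)

Fix $t$. By Sard's theorem, almost every $x$ is a regular value of the $C^1$ map $\xi\mapsto\xi+2tu_0(\xi)$ on $\mathbb R$. For such an $x$, let $F(\eta)=u_0(x-2t\eta)-\eta$.

If $F(\eta)=0$, then $\xi=x-2t\eta$ is a preimage of $x$, so $F'(\eta)=-(1+2tu_0'(\xi))\ne0$. Moreover $F(\eta)\to\mp\infty$ as $\eta\to\pm\infty$. Thus $F$ has a finite, odd number of zeros $\eta_0<\dots<\eta_{2N}$, and

$$\{F>0\}=(-\infty,\eta_0)\cup(\eta_1,\eta_2)\cup\dots\cup(\eta_{2N-1},\eta_{2N}).$$

Therefore

$$U(t,x)=\eta_0+(\eta_2-\eta_1)+\dots+(\eta_{2N}-\eta_{2N-1})=u^B_{alt}(t,x).\qquad∎$$

This completes the proof of the Theorem for $u_0\in C^1$, and so of [6, Theorem 1.2].

## 3. Lemma 3 for arbitrary $u_0\in L^2$

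Everything in this section takes place at $t=0$. We identify the limit of $m_z^\varepsilon$ by pairing $z$ with $\bar z$.

We use one standard fact. If $f\in L^1(\mathbb T)$ has no negative frequencies, then its power series is its Poisson integral. It therefore has bounded $L^1$ means on the circles $|\zeta|=r<1$, and converges radially to $f$ almost everywhere.

**Step 1: compactness.** The Fourier coefficients of $m_z^\varepsilon$ are holomorphic in $z\in\mathbb C\setminus\mathbb R$, and (4) bounds them locally uniformly. By Montel's theorem and a diagonal argument, every sequence $\varepsilon\to0$ has a subsequence along which $m_z^\varepsilon\rightharpoonup m_z$ in $L^2$ for all $z\notin\mathbb R$.

The limit $m_z\in1+L^2_+$ has Fourier coefficients that are holomorphic in $z$. Since $G_k$ is weakly continuous, it suffices to show that the holomorphic function

$$E(z)=G_k(m_z)+\widehat{\ell_z}(k),\qquad z\in\mathbb C\setminus\mathbb R,$$

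vanishes. The bounds $\|m_z-1\|\le M/|\operatorname{Im}z|$ and $|\ell_z-\log z|\le|u_0|/|\operatorname{Im}z|$ give

$$E(z)\to0\quad\text{as }|\operatorname{Im}z|\to\infty. \tag{9}$$

**Step 2: the reciprocal of $m_z$.** Fix $z$, and let

$$p^\varepsilon=\overline{A_{\bar z}m^\varepsilon_{\bar z}}=(-i\varepsilon\partial_x+u_0^\varepsilon+z)\,\overline{m^\varepsilon_{\bar z}},\qquad p=(u_0+z)\,\overline{m_{\bar z}}\in L^1 .$$

Since $u_0^\varepsilon$ converges strongly and $m^\varepsilon_{\bar z}$ converges weakly in $L^2$, each Fourier coefficient of $p^\varepsilon$ converges to that of $p$. By (4), $p^\varepsilon$ has no negative frequencies, so neither does $p$.

The product rule gives

$$m_z^\varepsilon\,p^\varepsilon=(A_zm_z^\varepsilon)\,\overline{m^\varepsilon_{\bar z}}-i\varepsilon\,\partial_x\big(m_z^\varepsilon\,\overline{m^\varepsilon_{\bar z}}\big).$$

The first term on the right has no positive frequencies. So for every $n\ge1$,

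$$\Big|\sum_{j=0}^n\widehat{m_z^\varepsilon}(j)\,\widehat{p^\varepsilon}(n-j)\Big|\le\varepsilon n\,\|m_z^\varepsilon\|\,\|m^\varepsilon_{\bar z}\|\longrightarrow0 .$$

These finite sums pass to the limit. Hence the product of the holomorphic functions $m_z$ and $p$ on the unit disc is a constant $c$. Neither factor vanishes identically, because $m_z$ and $m_{\bar z}$ have mean $1$ and $u_0+z$ is nowhere zero. Thus $c\ne0$.

It follows that $m_z$ has no zeros in the disc and that $1/m_z=p/c$ there. Taking radial limits,

$$(u_0+z)\,m_z\,\overline{m_{\bar z}}=c\quad\text{almost everywhere on }\mathbb T. \tag{10}$$

**Step 3: boundary values of the logarithm.** Since $m_z$ has no zeros in the disc, for $r<1$ we have

$$\log|m_z(re^{ix})|^2=2\operatorname{Re}\sum_{n\ge1}G_n(m_z)\,r^ne^{inx}.$$

Both $m_z$ and $1/m_z=p/c$ have bounded $L^1$ means on circles. Since $(\log s)^2\le s+1/s$ for $s>0$, the left side is bounded in $L^2(\mathbb T)$, uniformly in $r$.

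Hence $\sum_n|G_n(m_z)|^2<\infty$, and the right side converges in $L^2$ as $r\to1$. The left side converges almost everywhere to $\log|m_z|^2$. So $\log|m_z|^2\in L^2(\mathbb T)$, and its $k$-th Fourier coefficient is $G_k(m_z)$. The same holds with $\bar z$ in place of $z$.

**Step 4: conclusion.** Apply $\log|\cdot|^2$ to (10):

$$\ell_z+\ell_{\bar z}+\log|m_z|^2+\log|m_{\bar z}|^2=\log|c|^2 .$$

Taking the $k$-th Fourier coefficient gives $E(z)=-E(\bar z)$. The left side is holomorphic in $z$ and the right side is antiholomorphic, so $E$ is constant on each half-plane. By (9), $E=0$.

This proves Lemma 3 for every real $u_0\in L^2$. Section 2.4 uses no other regularity of $u_0$, so the Theorem holds as stated. ∎
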